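% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{125mm}
\pageheight{215mm}

\topmatter
\title
Periodic orbits in magnetic fields and the Bochner formula
\endtitle
\endtopmatter
\document
\NoBlackBoxes

\head
\S 1. Introduction
\endhead

Consider a smooth closed connected Riemannian manifold $M^n$, $n\geq 1$,
carrying an exact magnetic field $F=dA$, where
$F_{ij}=\nabla_iA_j-\nabla_jA_i$. A charged particle of unit speed obeys
the equation
$$
\Big(\frac{D\dot\gamma}{dt}\Big)_i=F_{ij}\dot\gamma^j, \tag1.1
$$
and its trajectories are the extremals of the functional
$$
S(\gamma)=\int_\gamma\big(|\dot\gamma|+A_i\dot\gamma^i\big)\,dt .
$$
By a {\it closed extremal} we mean a smooth closed curve with nowhere
vanishing velocity which satisfies (1.1) when parametrized by arc length.
In particular, it is not a point. Since (1.1) involves only $F$, we are
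free to choose the potential $A$.

If $|A|<1$ everywhere, the integrand of $S$ is a Finsler metric, and a
closed extremal is supplied by the theorem of Lyusternik and Fet
(\cite{LF}). Contreras, Iturriaga, G.~Paternain and M.~Paternain showed
that this inequality can be arranged by adding an exact form to $A$
precisely when the energy exceeds Ma\~n\'e's critical value (\cite{CIPP}).

For strong fields $S$ is unbounded below. The periodic problem for such
fields goes back to Novikov (\cite{N}). Closed orbits are known to exist
on surfaces (\cite{T, CMP}), for almost every energy (\cite{C}), and for
all small energies (\cite{ABM}). The general case is listed as open in
\cite{ABM}.

Bahri and Taimanov (\cite{BT}) found a closed extremal in every dimension
under a curvature condition. They approximate $S$ by a two-parameter
family of functionals, verify the Palais--Smale condition, bound the
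length of a critical point by its Morse index, and pass to the limit.
Assenza (\cite{A}) later proved a more general theorem, in which $F$ need
not be exact and the curvature contains an additional nonnegative term
quadratic in $F$. His proof combines Struwe's monotonicity argument with
index estimates. Both proofs are designed to overcome the loss of
compactness in strong fields.

Here we show that under the condition of \cite{BT} this difficulty never
arises: {\it the condition forces the divergence-free potential to satisfy
$|A|<1$.} To see this, one evaluates the Bochner formula at a maximum
point of $|A|$.

To state the result, let $K$ be the Ricci tensor, with the sign that makes
it positive on round spheres, and put
$$
H(w)=\sum_{\alpha=1}^n(\nabla_{e_\alpha}F)(e_\alpha,w),
\qquad\text{that is,}\qquad H_j=\nabla^iF_{ij},
$$
where $e_1,\dots,e_n$ is an orthonormal basis.

\proclaim{Main Theorem}
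Suppose that $F$ is exact and that
$$
K(v,v)>H(v)\quad\text{for every unit tangent vector } v. \tag1.2
$$
Then $F$ has a potential $A$ with $|A|<1$ everywhere, and $S$ has a
contractible closed extremal.
\endproclaim

By compactness, (1.2) is exactly the hypothesis of the Main Theorem of
\cite{BT}, so the last assertion contains that theorem.

The proof is completed in part C of \S 3. Its new step is the bound on $A$
(Theorem 1), which we have not met in the literature. The technique behind
that step is Bochner's (\cite{Bo}). Coexact potentials have been compared
with Ma\~n\'e's critical values, for a different purpose, by Rudd
(\cite{R}).

The remaining step (Theorem 2) is the classical Lyusternik--Fet theorem.
For completeness we prove it too, by Birkhoff's shortening of polygons
(\cite{Bi}), and we claim no novelty for that argument. No
infinite-dimensional analysis of $S$, second variation or index estimate
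is needed.

In part D of \S 3 we show that a closed extremal still exists when the
inequality in (1.2) is not strict. Our method does not recover Assenza's
theorem, which does apply to strong fields.

\head
\S 2. The potential, spaces of polygons, and their properties
\endhead

We identify 1-forms with vector fields by means of the metric and write
$\Delta=\nabla^i\nabla_i$. Thus $\Delta u\leq 0$ at a maximum point of a
function $u$.

\proclaim{Lemma 1}
Every exact 2-form $F$ has a potential $A$ with $\nabla^iA_i=0$. Such a
potential satisfies
$$
\tfrac12\Delta|A|^2=|\nabla A|^2+K(A,A)+H(A). \tag2.1
$$
\endproclaim

{\bf Proof of Lemma 1.}
Let $A'$ be any potential. The function $\nabla^iA'_i$ has integral zero,
so it equals $\Delta u$ for some smooth function $u$. Put $A=A'-du$.
Then $dA=F$ and $\nabla^iA_i=0$.

The Ricci identity
$\nabla^i\nabla_jA_i=\nabla_j\nabla^iA_i+K_{jk}A^k$ now gives
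$$
H_j=\nabla^i\nabla_iA_j-\nabla^i\nabla_jA_i
   =\nabla^i\nabla_iA_j-K_{jk}A^k .
$$
Substituting this into
$\frac12\Delta|A|^2=|\nabla A|^2+A^j\nabla^i\nabla_iA_j$, we get (2.1).

Lemma 1 is proved.

\medskip

The rest of this section is needed only for the Lyusternik--Fet theorem.
Let $A$ be any 1-form with $a=\max|A|<1$. Then $L(v)=|v|+A(v)$ is a
Finsler metric, known as a Randers metric (\cite{BCS}, Chapter 11).
Let $d(x,y)$ be the infimum of $S$ over piecewise smooth paths from $x$ to
$y$. The function $d$ need not be symmetric, but it is continuous and
obeys the triangle inequality. If $d_g$ is the Riemannian distance, then
$$
(1-a)\,d_g\leq d\leq(1+a)\,d_g. \tag2.2
$$

We use the standard local fact that short geodesics of a Finsler metric
are the unique minimizers (\cite{BCS}, Chapters 5 and 6). On a closed
manifold it reads as follows.

\smallskip
{\it There is $\rho>0$ such that, whenever $d(x,y)\leq\rho$, exactly one
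piecewise smooth path $\sigma_{xy}:[0,1]\to M^n$ from $x$ to $y$ satisfies
$L(\dot\sigma_{xy})\equiv d(x,y)$. For $x\neq y$ this path is a smooth
extremal of $S$, and for $x=y$ it is constant. The point $\sigma_{xy}(s)$
depends continuously on $(x,y,s)$.}
\smallskip

Fix $N\geq 2$. For an $N$-tuple of points $x=(x_j)$,
$j\in\Bbb Z/N\Bbb Z$, put
$$
l_j=d(x_j,x_{j+1}),\qquad E(x)=\sum_jl_j^2 .
$$
The {\it space of polygons} is the compact set $P=\{x:E(x)\leq\rho^2\}$.
For $x\in P$ all $l_j$ are at most $\rho$. We may therefore define a
closed curve $\gamma_x:\Bbb R/\Bbb Z\to M^n$ and new $N$-tuples $D_sx$ by
$$
\gamma_x\Big(\frac{j+s}{N}\Big)=(D_sx)_j=\sigma_{x_jx_{j+1}}(s),
\qquad 0\leq s\leq 1.
$$
Both expressions are continuous in $(x,s)$. The map $D_0$ is the identity,
and $D=D_{1/2}$ replaces the vertices by the midpoints of the sides.

\proclaim{Lemma 2}
For $x\in P$ we have $E(D_sx)\leq E(x)$, so that $D_s$ maps $P$ into
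itself. If $E(Dx)=E(x)>0$, then $\gamma_x$ is a closed extremal.
\endproclaim

{\bf Proof of Lemma 2.}
Put $y=D_sx$. Following $\gamma_x$ from $y_{j-1}$ through $x_j$ to $y_j$,
we see that
$$
d(y_{j-1},y_j)\leq(1-s)\,l_{j-1}+s\,l_j. \tag2.3
$$
Squaring and summing gives
$$
E(y)\leq E(x)-s(1-s)\sum_j(l_j-l_{j-1})^2\leq E(x).
$$

Suppose that $s=1/2$ and $E(y)=E(x)>0$. Then all $l_j$ equal the same
number $l\in(0,\rho]$, and (2.3) is an equality for every $j$. Hence the
arc of $\gamma_x$ from $y_{j-1}$ to $y_j$, parametrized linearly by
$[0,1]$, has constant $L$-speed $l=d(y_{j-1},y_j)$. By uniqueness this arc
is $\sigma_{y_{j-1}y_j}$. Thus $\gamma_x$ is a smooth extremal near each
vertex as well as along each side.

Lemma 2 is proved.

\head
\S 3. Proof of the main theorems
\endhead

{\bf A) The bound on the potential.}

\proclaim{Theorem 1}
If {\rm(1.2)} holds, then $K$ is positive definite and the potential of
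Lemma 1 satisfies $|A|<1$ everywhere.
\endproclaim

{\bf Proof of Theorem 1.}
Adding the inequalities (1.2) for $v$ and $-v$ gives $K(v,v)>0$.

Suppose that $a=\max|A|\geq 1$. At a point where the maximum is attained,
write $A=-av$ with $|v|=1$. At this point (2.1) gives
$$
0\geq\tfrac12\Delta|A|^2\geq a^2K(v,v)-aH(v)
 \geq a\big(K(v,v)-H(v)\big)>0,
$$
which is impossible.

Theorem 1 is proved.

\medskip
{\bf B) Closed extremals of positive Lagrangians.}

\proclaim{Theorem 2 {\rm(Lyusternik--Fet)}}
If $|A|<1$ everywhere, then $S$ has a closed extremal.
\endproclaim

{\bf Proof of Theorem 2.}
Some group $\pi_k(M^n)$, $k\geq 1$, is nonzero. Indeed, otherwise $M^n$
would be orientable while the Hurewicz theorem would give
$H_n(M^n;\Bbb Z)=0$. Choose a smooth map $\phi:S^k\to M^n$ which is not
null-homotopic. We shall contract $\phi$, assuming that there is no closed
extremal. We use twice the fact that uniformly close maps into $M^n$ are
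homotopic: it suffices that their $d_g$-distance be everywhere less than
the injectivity radius.

Let $B$ be the closed unit ball in $\Bbb R^{k-1}$ (a point if $k=1$). The
map
$$
q(z,t)=\Big(z,\ \sqrt{1-|z|^2}\cos2\pi t,\ \sqrt{1-|z|^2}\sin2\pi t\Big)
$$
presents $S^k$ as the quotient of $B\times\Bbb R/\Bbb Z$ in which each
circle over $\partial B$ is collapsed to a point. Call a continuous map
$X:B\to P$ {\it admissible} if $E\circ X=0$ on $\partial B$. An admissible
map defines a continuous map
$$
\phi_X:S^k\to M^n,\qquad \phi_X(q(z,t))=\gamma_{X(z)}(t).
$$

1) {\it Replacing $\phi$ by polygons.}
The $L$-speeds of the loops $t\mapsto\phi(q(z,t))$ are bounded by some
constant $C$. Put $X(z)_j=\phi(q(z,j/N))$. Then $l_j\leq C/N$ and
$E(X(z))\leq C^2/N$, so $X$ is admissible for large $N$. For
$j/N\leq t\leq(j+1)/N$, the $d$-distance from $X(z)_j$ to each of the
points $\phi(q(z,t))$ and $\phi_X(q(z,t))$ is at most $C/N$. By (2.2),
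$\phi_X$ is uniformly close to $\phi$, and hence homotopic to it, when $N$
is large. Fix such an $N$.

2) {\it Shortening the polygons.}
By Lemma 2, if $Y$ is admissible, then so are the maps $D_s\circ Y$,
$0\leq s\leq 1/2$. They give a homotopy from $\phi_Y$ to $\phi_{D\circ Y}$.
Consequently, with $X_m=D^m\circ X$, every map $\phi_{X_m}$ is homotopic
to $\phi$.

Let $\varepsilon>0$. Since there is no closed extremal, Lemma 2 shows that
the continuous function $E-E\circ D$ is positive on the compact set
$P\cap\{E\geq\varepsilon\}$. It is therefore at least some $\delta>0$
there. As $D$ never increases $E$, we get $E\circ D^m<\varepsilon$ on all
of $P$ for $m>\rho^2/\delta$. Thus $E\circ X_m\to 0$ uniformly on $B$.

3) {\it Contracting short polygons.}
For every $x\in P$ we have $S(\gamma_x)=\sum_jl_j\leq\sqrt{NE(x)}$. By
step 2 and (2.2), for large $m$ the map $\phi_{X_m}$ is uniformly close,
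and hence homotopic, to the map $q(z,t)\mapsto X_m(z)_0$. The latter
factors through the ball $B$, so it is null-homotopic. This contradicts
the choice of $\phi$.

Theorem 2 is proved.

\medskip
{\bf C) Proof of the Main Theorem.}

By Theorem 1, $F$ has a potential with $|A|<1$. Theorem 2 then gives a
closed extremal.

To obtain a contractible one, recall that $K>0$. By Myers' theorem the
universal cover of $M^n$ is a closed manifold. Apply Theorem 2 to this
cover, with the lifted metric and potential, and project the resulting
closed extremal to $M^n$.

The Main Theorem is proved.

\medskip
{\bf D) The borderline case and a consequence of Theorem 1.}

The index estimate of \cite{BT} requires a positive lower bound for
$K(v,v)-H(v)$. The maximum principle does not.

\proclaim{Theorem 3}
Suppose that $F$ is exact and that $K(v,v)\geq H(v)$ for every unit vector
$v$. Then $F$ has a potential with $|A|<1$ everywhere, and $S$ has a
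closed extremal.
\endproclaim

{\bf Proof of Theorem 3.}
As before, $K\geq 0$. Take $A$ from Lemma 1 and put $a=\max|A|$. If $a<1$,
Theorem 2 applies, so suppose that $a\geq 1$. Put $w=a^2-|A|^2\geq 0$ and
$\kappa=\max_{|v|=1}K(v,v)$. At any point, write $A=-|A|v$ with $|v|=1$.
Then
$$
K(A,A)+H(A)\geq|A|\,(|A|-1)\,K(v,v)\geq-|A|\,(a-|A|)\,K(v,v)\geq-\kappa w .
$$
By (2.1),
$$
\Delta w-2\kappa w\leq-2|\nabla A|^2\leq 0. \tag3.1
$$
Hopf's strong maximum principle (\cite{GT}, Theorem 3.5) says that a
nonnegative function with $\Delta w-2\kappa w\leq 0$ on a connected
manifold is either everywhere positive or identically zero. Our $w$
vanishes at a maximum point of $|A|$, so $w\equiv 0$. Now (3.1) gives
$\nabla A=0$, whence $F=0$. In this case we apply Theorem 2 to the zero
potential.

Theorem 3 is proved.

\medskip

The flat torus with $F=0$ shows that in Theorem 3 a contractible closed
extremal need not exist.

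Finally, the value of $S$ on a contractible curve does not depend on the
potential. By Theorem 1, condition (1.2) therefore makes $S$ positive on
every nonconstant contractible closed curve. Theorem 1 of \cite{BT} (we
use the numbering of the preprint) assumes both (1.2) and the existence of
such a curve with $S<0$, so its hypotheses cannot hold together.

The examples proposed in Lemma 18 of that preprint are high Cartesian
powers of a system with $F\neq 0$, and they do not satisfy (1.2). Indeed,
on the unit vector $(v,\dots,v)/\sqrt k$ of the $k$-th power, the
difference of the two sides of (1.2) is $K(v,v)-\sqrt k\,H(v)$. This is
negative for large $k$ whenever $H(v)>0$. Such a vector $v$ exists because
$\int H(A)=-\frac12\int F_{ij}F^{ij}\neq 0$. This does not affect the
validity of the Main Theorem of \cite{BT}.

\Refs
\widestnumber\key{CIPP}

\ref\key A \by V. Assenza
\paper Magnetic curvature and existence of a closed magnetic geodesic on
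low energy levels
\jour Int. Math. Res. Not. \yr 2024 \finalinfo arXiv:2309.03159 \endref

\ref\key ABM \by V. Assenza, G. Benedetti, and L. Macarini
\paper Periodic magnetic geodesics with every low energy: existence and
localization
\paperinfo arXiv:2609.21931 \yr 2026 \endref

\ref\key BT \by A. Bahri and I. A. Taimanov
\paper Periodic orbits in magnetic fields and Ricci curvature of
Lagrangian systems
\jour Trans. Amer. Math. Soc. \vol 350 \yr 1998 \pages 2697--2717
\finalinfo Preprint: arXiv:dg-ga/9511016 \endref

\ref\key BCS \by D. Bao, S.-S. Chern, and Z. Shen
\book An Introduction to Riemann--Finsler Geometry
\publ Springer \yr 2000 \endref

\ref\key Bi \by G. D. Birkhoff
\paper Dynamical systems with two degrees of freedom
\jour Trans. Amer. Math. Soc. \vol 18 \yr 1917 \pages 199--300 \endref

\ref\key Bo \by S. Bochner
\paper Vector fields and Ricci curvature
\jour Bull. Amer. Math. Soc. \vol 52 \yr 1946 \pages 776--797 \endref

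\ref\key C \by G. Contreras
\paper The Palais--Smale condition on contact type energy levels for
convex Lagrangian systems
\jour Calc. Var. Partial Differential Equations \vol 27 \yr 2006
\pages 321--395 \endref

\ref\key CIPP \by G. Contreras, R. Iturriaga, G. P. Paternain, and
M. Paternain
\paper Lagrangian graphs, minimizing measures and Ma\~n\'e's critical
values
\jour Geom. Funct. Anal. \vol 8 \yr 1998 \pages 788--809 \endref

\ref\key CMP \by G. Contreras, L. Macarini, and G. P. Paternain
\paper Periodic orbits for exact magnetic flows on surfaces
\jour Int. Math. Res. Not. \yr 2004 \pages 361--387 \endref

\ref\key GT \by D. Gilbarg and N. S. Trudinger
\book Elliptic Partial Differential Equations of Second Order
\bookinfo 2nd ed. \publ Springer \yr 1983 \endref

\ref\key LF \by L. A. Lyusternik and A. I. Fet
\paper Variational problems on closed manifolds
\jour Dokl. Akad. Nauk SSSR \vol 81 \yr 1951 \pages 17--18 \endref

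\ref\key N \by S. P. Novikov
\paper The Hamiltonian formalism and a many-valued analogue of Morse
theory
\jour Russian Math. Surveys \vol 37 \issue 5 \yr 1982 \pages 1--56 \endref

\ref\key R \by C. G. Rudd
\paper Magnetic geodesics, Hodge Laplacian eigenvalues, and isoperimetric
inequalities
\paperinfo arXiv:2605.03938 \yr 2026 \endref

\ref\key T \by I. A. Taimanov
\paper Closed extremals on two-dimensional manifolds
\jour Russian Math. Surveys \vol 47 \issue 2 \yr 1992 \pages 163--211
\endref

\endRefs
\enddocument
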